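# Quantum Walks on Any Sparse Graph with a Subquadratic Number of Gates

Claude

*Autonomous unpublished manuscript*

## Abstract

To run a continuous-time quantum walk on a data graph, one must turn the operator $e^{-iAt}$ into a quantum circuit. For a graph with $N$ vertices, existing general methods use either a number of gates proportional to $t$, or about $N^2$ gates however sparse the graph is. We show that both costs can be avoided at once. Up to logarithmic factors, the walk on any graph with $O(N)$ edges needs only $N^{7/4}$ gates at polynomial times, and only $N^{11/6}$ gates at any time whatsoever. A polynomial saving over $N^2$ persists for all graphs with at most $N^{2-c}$ edges, and it is impossible for dense graphs. For almost all regular graphs of fixed degree we lower the count to $N^{3/2}$. The method splits the Feynman propagator into spectral windows and stores each window on a small set of vertices.

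## 1 Introduction - Short vs. Long Walks

Continuous-time quantum walks go back to Farhi and Gutmann [2]. Feng, Miceli and McGuigan [1] used them to probe the topology of a graph, and gave a workflow that turns the walk on any graph into a quantum circuit. In this paper we ask how many gates such a circuit needs.

Take a **graph** with $N$ vertices and $m$ edges, and put $\mu=m+N$. A **weighted adjacency matrix** is a real symmetric matrix $A$ whose off-diagonal entries vanish outside the edges. We assume that its entries are bounded by a fixed power of $N$. The ordinary adjacency matrix, the Laplacian and the spatial search Hamiltonian of [1] are examples. The **quantum walk** is

$$\psi(t)=e^{-iAt}\psi(0).$$

A circuit $\mathcal C$ of one- and two-qubit gates **implements** a unitary $U$ if

$$\|\mathcal C(\psi\otimes|0\rangle)-U\psi\otimes|0\rangle\|\le\varepsilon$$

for every unit vector $\psi\in\mathbb C^N$. Here $|0\rangle$ is the state of the ancillas. We count all gates, including those that encode the graph. The notation $\tilde O$ hides powers of $\log(N/\varepsilon)$ and nothing that depends on $t$.

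### 1.1 Short Walks

For larger graphs, [1] uses Trotter-Suzuki formulas. Later work organizes these formulas around stars [3] or matchings [4]. Quantum signal processing [5] and its recent refinements [6] give optimal numbers of queries to $A$. All of these methods have cost at least linear in $t$, which is unavoidable in the query model [7].

For a bounded-degree graph given as a table, one query takes $\tilde O(N)$ gates, so the total is $\tilde O(N(1+|t|))$.

### 1.2 Long Walks

The other method of [1] decomposes the matrix $e^{-iAt}$ directly. This takes $O(N^2)$ gates [8]. Recent synthesis results reduce the number of $T$ gates [9], but by counting, the total for a general unitary stays at $N^2$ up to logarithms. Smaller circuits are known for families with an explicit eigenbasis, such as circulant and certain composite graphs [10].

To our knowledge, no bound $N^{2-c}$ was known for general bounded-degree graphs once $t\ge N$. Our main result supplies one.

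**Theorem 1.** *Let $A$ be any weighted adjacency matrix.*

*(a) For every $t$, the walk $e^{-iAt}$ can be implemented with*
$$\tilde O\big(N^{3/2}\mu^{1/4}\sqrt{\log(2+|t|)}\big)$$
*gates.*

*(b) If $A$ has integer entries, then for every function $f$ with $|f|=1$, the unitary $f(A)$ can be implemented with*
$$\tilde O\big(N^{5/3}\mu^{1/6}\big)$$
*gates. In particular, this bound holds for the walk at all times.*

Nothing is assumed about the structure or the spectrum of the graph. When few eigenvalues are close together, we can do better.

**Theorem 2.** *Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $A$, let $\|A\|\le\alpha$, and let $1/N\le\delta\le1$. Let $R$ be the number of ordered pairs $(k,l)$, including $k=l$, with $|\lambda_k-\lambda_l|\le\delta\alpha$. Then every $f(A)$ with $|f|=1$ can be implemented with $\tilde O(\mu/\delta+R)$ gates.*

For unweighted graphs of bounded degree, the bounds compare as follows, up to powers of $\log(N/\varepsilon)$.

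| Method | Graphs | Gates |
|---|---|---|
| Direct synthesis | all | $N^2$ |
| Hamiltonian simulation | all | $N(1+\lvert t\rvert)$ |
| Theorem 1(a) | all | $N^{7/4}\sqrt{\log(2+\lvert t\rvert)}$ |
| Theorem 1(b) | all | $N^{11/6}$ |
| Theorem 2 and Appendix A | almost all $d$-regular, $d\ge3$ | $N^{3/2}$ |

Appendix B shows that some graphs with $m$ edges need $\Omega(m/\log N)$ gates, so sparsity is necessary. There is no conflict with [7], because our circuits depend on the whole graph.

## 2 Quantum Computing Methods

We first reduce the problem to classical arithmetic. A real matrix $X$ has **cost $S$ at precision $\beta$** if some Boolean circuit of size $S$ does the following. Given a vector $x$ with entries in $2^{-\beta}\mathbb Z\cap[-2^\beta,2^\beta]$, it outputs $Xx$ to within $2^{-\beta}$ in each coordinate. For a complex matrix we require this of the real and imaginary parts. Arithmetic on $k$-bit numbers takes $k\,\mathrm{polylog}\,k$ gates.

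The next lemma is in the spirit of the three-query unitary synthesis of Nehoran, Slote and Yuen [11]. Its ingredients, the one-photon encoding of linear optics and rotation by three shears [12], are not new. We give a proof because we need the total gate count.

**Lemma 1.** *There is $\beta=O(\log(N/\varepsilon))$ such that any symmetric $N\times N$ unitary $U$ of cost $S$ at precision $\beta$ can be implemented with $\tilde O(S+N)$ gates.*

*Proof.* Put $n=2N$ and

$$\mathcal O=\begin{pmatrix}\operatorname{Re}U&-\operatorname{Im}U\\ \operatorname{Im}U&\operatorname{Re}U\end{pmatrix}.$$

This matrix is orthogonal. With $\chi=(1,-i)/\sqrt2$, it sends $\chi\otimes\psi$ to $\chi\otimes U\psi$, so it suffices to implement $\mathcal O$. Since $U$ is symmetric, both $\mathcal O$ and $\mathcal O^T$ can be applied using the given Boolean circuits.

Let $\eta$ be a small constant times $\varepsilon^2$. For a large constant $C$, set

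$$\Delta=4\sqrt n,\qquad r=C\sqrt n/\eta,\qquad \sigma=r\Delta/\eta.$$

*Encoding.* On $\mathbb Z+\frac12$, define the unit vectors

$$g(u)\propto e^{-u^2/4\sigma^2},\qquad h(u)=u\,g(u)/\varsigma,$$

where $\varsigma=\Theta(\sigma)$. They are orthogonal because $g$ is even and $h$ is odd. Take $2n$ registers, and encode $w\in\mathbb C^{2n}$ isometrically as

$$F_w(v)=\frac{w\cdot v}{\varsigma}\,G(v),\qquad G(v)=\prod_i g(v_i).$$

Thus the basis vector $e_i$ becomes $h$ in register $i$ and $g$ in all the others. Each register holds the half-integers up to a power of two between $4r\sigma$ and $8r\sigma$.

The encoding takes $\tilde O(N)$ gates for error $\eta$. First convert the index $i$ to unary. Controlled on each unary bit, prepare the normalized positive half of $g$ or $h$. A Hadamard gate then turns that bit into the sign of the register.

To prepare a positive half, truncate it at $O(\sigma\sqrt{\log(n/\eta)})$ and start from a uniform superposition. Rotate a flag by the computed amplitude, and apply amplitude amplification [13]. The success probability is known and is inverse polylogarithmic, so this takes $\tilde O(1)$ gates per register.

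*Rotation.* Write $v=(x,y)$ and perform

$$x\leftarrow x-[\mathcal O^Ty],\qquad y\leftarrow y+[\mathcal Ox],\qquad x\leftarrow x-[\mathcal O^Ty].$$

The brackets denote the Boolean output rounded to integers, and addition is modulo the register size. Computing, adding and uncomputing makes this a permutation $\pi$ of basis states, with $\tilde O(S+N)$ gates.

Without rounding, the three steps give the orthogonal map $\mathcal R(x,y)=(-\mathcal O^Ty,\mathcal Ox)$. For $\|v\|\le r\sigma$ there is no overflow, and each bracket errs by at most 1 per coordinate. Hence $\pi v=\mathcal Rv+e$ with $\|e\|\le\Delta$.

*Error.* Let $\|w\|=1$. For $\|v\|\le r\sigma$,

$$F_{\mathcal Rw}(\pi v)=\frac{w\cdot v+\mathcal Rw\cdot e}{\varsigma}\,G(v)\,
\exp\Big(-\frac{2\mathcal Rv\cdot e+\|e\|^2}{4\sigma^2}\Big).$$

The exponent has absolute value at most $r\Delta/\sigma=\eta$. Therefore

$$|F_{\mathcal Rw}(\pi v)-F_w(v)|\le2\eta|F_w(v)|+2\Delta G(v)/\varsigma,$$

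and the right side has $\ell^2$ norm $O(\eta)$.

The mean of $\|v\|^2$ under $|F_w|^2$ is $O(n\sigma^2)$. By Markov's inequality, the weight outside the ball $\|v\|\le r\sigma$ is at most $\eta^2$. Both states have norm one, so $\pi$ sends $F_w$ to within $O(\sqrt\eta)$ of $F_{\mathcal Rw}$.

Finally, $\mathcal R(w_0,0)=(0,\mathcal Ow_0)$. Encoding into the first $n$ registers and decoding from the last $n$ therefore implements $\mathcal O$. ∎

## 3 Resolvent Calculations

To separate nearby eigenvalues we will apply badly conditioned resolvents of $A$. Block Krylov methods invert sparse matrices efficiently over finite fields [14], but over the reals they require very long numbers [15]. We keep their idea of passing through a few linear forms, and combine it with Dixon's lifting [16].

**Lemma 2.** *Let $B$ be a nonsingular $N\times N$ integer matrix with $O(\mu)$ nonzero entries and $\|B\|\le P^2$, where $P\ge2$ is an integer. Let $M=P^\ell$ with $\ell\ge1$ an integer. There are an integer $s\times N$ matrix $V$ with $s\le2N/\ell$, integers $q_1,\dots,q_N\in[1,M]$, and a nonsingular integer $s\times s$ matrix $F$ such that:*

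1. *the row vector $q_ie_i^T$ lies in $\mathbb Z^sV+\mathbb Z^NB$ for each $i$;*
2. *$FVB^{-1}$ is an integer matrix, and the entries of $F$ are at most $M^6$ in absolute value;*
3. *$V$ and $V^T$ have entries bounded by $P^2$ and can be applied with $O(\mu)$ arithmetic operations.*

*Proof.* Let $\mathcal F$ consist of the unit row vectors and all prefixes of rows of $B$, padded with zeros. Let $\Lambda=\mathbb Z^NB$. Call a subset of $\mathcal F$ *independent* if no nontrivial combination of it with integer coefficients in $[-M,M]$ lies in $\Lambda$. This is a dissociated set in the sense of additive combinatorics.

Take a maximal independent subset as the rows of $V$. Its combinations with coefficients in $\{0,\dots,M\}$ are distinct modulo $\Lambda$. Hence $M^s\le|\det B|\le P^{2N}$, which gives the bound on $s$. Property 3 follows by forming prefix sums for $V$ and suffix sums for $V^T$.

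By maximality, each $\phi\in\mathcal F$ has an integer $q_\phi\in[1,M]$ and an integer row $w_\phi$, with entries in $[-M,M]$, such that

$$q_\phi\phi-w_\phi V\in\Lambda .$$

For a row of $V$, take $q_\phi=1$ and let $w_\phi$ be the corresponding unit vector. For $\phi=0$, take $q_\phi=1$ and $w_\phi=0$. This proves property 1.

Put $\omega_\phi=w_\phi/q_\phi$, and consider two kinds of integer rows:

- the row $q_\phi q_{\phi'}q_{e_j}(\omega_{\phi'}-\omega_\phi-B_{ij}\omega_{e_j})$, whenever $\phi'=\phi+B_{ij}e_j^T$ are consecutive prefixes of row $i$;
- the row $w_\phi$, whenever $\phi$ is a complete row of $B$.

Each such row $w$ satisfies $wV\in\Lambda$. Its entries are bounded by $M^3(2+P^2)\le M^6$.

These rows span $\mathbb Q^s$. To see this, suppose they all annihilate $\xi$, and put $\zeta_j=\omega_{e_j}\xi$. Induction along each row of $B$ gives $\omega_\phi\xi=\phi\zeta$ for all $\phi\in\mathcal F$. The second kind of row then gives $B\zeta=0$, so $\zeta=0$. Taking $\phi$ to be a row of $V$ gives $\xi=V\zeta=0$.

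Any $s$ linearly independent rows from the list can now serve as $F$. ∎

**Lemma 3.** *Let $B_0$ be an $N\times N$ integer matrix with at most $\mu$ nonzero entries, where $N\le\mu\le N^2$. Suppose $\|B_0\|,\|B_0^{-1}\|\le2^b$ for an integer $b\ge\log_2(2N)$. Then $B_0^{-1}$ has cost $bN\sqrt\mu\,\mathrm{polylog}(bN)$ at precision $b$.*

*Proof.* Put $P=2^{8b}$ and $B=I+PB_0$. Then

$$\|B\|\le P^2,\qquad \|B^{-1}\|\le1,\qquad \|PB^{-1}-B_0^{-1}\|\le2^{1-6b}.$$

After scaling the input, it suffices to find $B^{-1}x$ to within $P^{-3}$ for integer $x$ with $\|x\|_\infty\le P$. Set $\ell=\lceil N/\sqrt\mu\rceil$ and $M=P^\ell$.

*Lifting.* We can solve $By\equiv x\pmod{P^k}$ one base-$P$ digit at a time. Let $x_a$ be the digits of $x$ modulo $P^k$. Starting from $c_0=y_{-1}=0$, put

$$u_a=x_a+c_a-B_0y_{a-1},\qquad y_a=u_a\bmod P,\qquad c_{a+1}=(u_a-y_a)/P .$$

Then $y=\sum_{a<k}P^ay_a$ is a solution. All the numbers in the recurrence have $O(b)$ bits, and it takes $O(k\mu)$ operations.

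Since $\det B$ is odd, this has the following consequence. If $G$ is an integer matrix and $GB^{-1}x$ is an integer vector, then that vector is congruent to $Gy$ modulo $P^k$. If its entries are $M^{O(1)}$, we recover it exactly with $k=O(\ell)$.

*Precomputed data.* Lemma 2 applied to $B$ gives $V$, $q_i$ and $F$. Applying it to $B^T$ and transposing gives an $N\times s'$ matrix $Y$, integers $q_i'$, and a nonsingular matrix $H$, with

$$q_i'e_i\in Y\mathbb Z^{s'}+B\mathbb Z^N,\qquad B^{-1}YH\ \text{an integer matrix}.$$

Let $X=\bigoplus_iq_i'\mathbb Z$. Choose a basis $\theta^{(a)}$ of the lattice $FVB^{-1}X\subseteq\mathbb Z^s$, and choose preimages $x^{(a)}\in X$. Choose integer vectors $z^{(a)}$ with $x^{(a)}-Yz^{(a)}\in B\mathbb Z^N$. Let $W$ be a rational matrix with $W\theta^{(a)}=z^{(a)}$.

Now take any $x'\in X$ and put $\theta=FVB^{-1}x'$. Expand $\theta$ in the chosen basis and use that $F$ is injective. This gives

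$$W\theta\in\mathbb Z^{s'},\qquad VB^{-1}(x'-YW\theta)\in\mathbb Z^s. \tag{3.1}$$

Let $\Omega$ be the entrywise fractional part of $H^{-1}W$. We store $\Omega$ to $O(b\ell)$ bits.

*The circuit.* Put $Q=M^{13}$.

1. Round each $Qx_i$ down to a multiple of $q_i'$. This gives $x'\in X$.
2. Compute the integer vector $\theta=FVB^{-1}x'$ by lifting.
3. Find an integer vector $\nu$ with $\|\Omega\theta-\nu\|_\infty\le1$, and compute $z=H(\Omega\theta-\nu)$. This vector differs from $W\theta$ by an element of $H\mathbb Z^{s'}$. It is therefore integral, and rounding recovers it exactly. Also $\|z\|_\infty\le s'M^6$.
4. Put $x''=x'-Yz$. By (3.1) and the integrality of $B^{-1}YH$, the vector $VB^{-1}x''$ is integral. By property 1 of Lemma 2, each $q_i(B^{-1}x'')_i$ is an integer. Compute these integers by lifting, and divide by $q_iQ$.

We have $\|x''-Qx\|_2\le M^{10}$, so $B^{-1}x''/Q$ is within $M^{-3}$ of $B^{-1}x$. Taking the constant 13 slightly larger, if necessary, absorbs the rounding in the last division.

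The two liftings use $O(\ell\mu)$ operations on $O(b)$-bit numbers. The other steps use $O(\mu+N^2/\ell^2)$ operations on $O(b\ell)$-bit numbers. Up to logarithms, the total is $b(\ell\mu+N^2/\ell)=O(bN\sqrt\mu)$. ∎

## 4 Relation of Spectral Windows to Feynman Propagators

The propagator of the walk is

$$K(x',x;t)=\langle x'|e^{-iAt}|x\rangle=\sum_k e^{-i\lambda_kt}\,v_k(x')v_k(x),$$

where the $v_k$ are real orthonormal eigenvectors. Storing these eigenvectors takes $N^2$ numbers. We will instead split the sum into **windows** of eigenvalues. A window with $r$ eigenvalues will be described by its spectral projector and an $r\times r$ matrix.

We build projectors from resolvents, as in rational-filter eigensolvers [17].

**Lemma 4.** *Suppose that $A$ has entries in $2^{-b}\mathbb Z$, and that $b\ge\beta\ge\log_2(2N)$. Let $C$ be a set of consecutive eigenvalues whose distance $g$ from the rest of the spectrum satisfies $g\ge2^{-b}$ and $g\ge\operatorname{diam}(C)/N$. Then the spectral projector onto $C$ has cost $bN\sqrt\mu\,\mathrm{poly}(\beta,\log b)$ at precision $\beta$.*

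*Proof.* Choose $a_-$ and $a_+$ in $2^{-b-2}\mathbb Z$, within $g/4$ of $\min C-g/2$ and $\max C+g/2$ respectively. Put

$$\varphi(\lambda)=\frac{\lambda-a_-}{a_+-\lambda}.$$

This function is positive on $C$ and negative on the other eigenvalues, so the projector is $(I+\operatorname{sign}\varphi(A))/2$. We have $a_+-a_-\le3Ng$, and both points are at least $g/4$ from the spectrum. Hence $1/(13N)\le|\varphi|\le13N$ on the spectrum.

Poisson summation gives, uniformly in $u$ and for small $h$,

$$\frac h\pi\sum_{k\in\mathbb Z}\operatorname{sech}(kh-u)=1+O(e^{-\pi^2/h}).$$

Taking $u=\log|\varphi|$ and $y_k=e^{kh}$, we obtain

$$\operatorname{sign}\varphi=\frac{2h}\pi\sum_k\operatorname{Re}\frac{y_k}{\varphi-iy_k}+O(e^{-\pi^2/h}).$$

Choose $h=\Theta(1/\beta)$, keep the terms with $|kh|=O(\beta)$, and round each $y_k$ to $O(\beta)$ bits. This leaves $O(\beta^2)$ terms. The error is at most $2^{-c\beta}$ for any desired constant $c$.

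At the matrix $A$, each term is the real part of

$$y_k(a_+-A)\,\big[(A-a_-)-iy_k(a_+-A)\big]^{-1}.$$

The matrix in brackets has singular values between $2^{-b-2}$ and $2^{O(b)}$. Write it in real form and multiply by $2^{O(b)}$. The result is a $2N\times2N$ integer matrix with $O(\mu)$ nonzero entries. Apply Lemma 3 with parameter $O(b)$. ∎

The next lemma is the maximal-volume principle [18].

**Lemma 5.** *Let $\Psi$ be a real $N\times r$ matrix with orthonormal columns. There are $r$ vertices, with $N\times r$ selection matrix $E$, such that $Z=(E^T\Psi)^{-1}$ exists and $\|Z\|\le N$.*

*Proof.* Choose $r$ rows of $\Psi$ maximizing the absolute determinant. By Cramer's rule, all entries of $\Psi Z$ have absolute value at most 1. Thus $\|Z\|=\|\Psi Z\|\le\sqrt{Nr}$. ∎

Suppose now that the spectrum is partitioned into windows. For window $j$, let $\Psi_j$ hold its $r_j$ eigenvectors, and let $D_j$ be the diagonal matrix of its eigenvalues. Put $\Pi_j=\Psi_j\Psi_j^T$, and take $E_j$ and $Z_j$ from Lemma 5. For any constants $f_j$, define

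$$K_j=Z_j^T\big(f(D_j)-f_jI\big)Z_j .$$

Since $Z_jE_j^T\Psi_j=I$, we have the exact identity

$$f(A)=\sum_j\Pi_j\big(f_jI+E_jK_jE_j^T\Pi_j\big). \tag{4.1}$$

Let $r_j'$ count the eigenvalues in window $j$, with multiplicity, at which $f\ne f_j$. Then $K_j$ is a sum of $r_j'$ rank-one matrices. It can be applied with $O(r_jr_j')$ operations.

For very long times we also need to know that few pairs of distinct eigenvalues are extremely close. This follows from a standard integrality argument, as in [19].

**Lemma 6.** *Suppose $A$ has integer entries and $b\ge2\log_2N$. Then $O(N^2\log N/b)$ ordered pairs $(k,l)$ satisfy $0<|\lambda_k-\lambda_l|\le N2^{-b}$.*

*Proof.* Up to sign, the product of all nonzero differences $\lambda_k-\lambda_l$ is the last nonzero coefficient of the characteristic polynomial of $A\otimes I-I\otimes A$. Its absolute value is therefore at least 1.

Every factor is at most $N^{O(1)}$, and each counted pair contributes at most $2^{-b/2}$. If there are $p$ such pairs, then $2^{-pb/2}N^{O(N^2)}\ge1$. ∎

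## 5 Quantum Computing Results

**Proof of Theorem 1.** Put $\rho=N^2/\mu$. In case (a), let $\tau=\log_2(2+|t|)$. We may assume $\tau\le\rho^{1/2}$, since otherwise direct synthesis already meets the bound. In case (b), let $\tau=\rho^{1/6}$.

Let $\beta$ be a sufficiently large multiple of $\log(N/\varepsilon)$, rounded up to an integer. Set

$$b=\lceil\tau\rceil+\beta,\qquad L=\lceil\rho^{1/4}/\sqrt\tau\rceil .$$

In case (a), first round the entries of $A$ symmetrically to multiples of $2^{-b}$. This changes the walk by at most $|t|N2^{-b}\le\varepsilon/4$.

*The cluster tree.* Split the spectrum at its largest gap, and repeat on each part. Stop when all gaps within a part are smaller than $2^{-b}$. The parts form a binary tree whose leaves have diameter at most $N2^{-b}$.

Each gap bounding a node was the largest gap of one of its ancestors. It is thus at least $2^{-b}$, and at least every gap inside the node. Lemma 4 therefore applies to every node except the root, whose projector is $I$.

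*The windows.* Work upward from the leaves. Mark a node if it contains more than $N/L$ eigenvalues, counted with multiplicity, that lie in no previously marked node. Mark the root as well. The window of a marked node consists of its eigenvalues that lie in no smaller marked node.

There are at most $L+1$ windows. An unmarked node passes at most $N/L$ eigenvalues to its parent. Hence each window is either a leaf or has at most $2N/L$ eigenvalues.

The projector $\Pi_j$ is the projector of its marked node minus those of the maximal marked nodes below it. Each marked node occurs at most twice in these expressions. By Lemma 4, all the applications of projectors in (4.1) together cost $\tilde O(LbN\sqrt\mu)$.

*The small matrices.* All the matrices in (4.1) have norm $N^{O(1)}$, so $O(\beta)$ bits suffice outside the projector circuits. The windows that are not leaves contribute

$$\tilde O\Big(\sum_j r_j^2\Big)=\tilde O(N^2/L).$$

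It remains to treat the windows that are leaves.

In case (a), define $f$ on each leaf to be the value of $e^{-i\lambda t}$ at one of that leaf's eigenvalues. Then $f(A)$ is unitary and is within $|t|N2^{-b}\le\varepsilon/4$ of the walk. Choosing $f_j$ to be this constant makes $K_j=0$ for every leaf window.

In case (b), choose $f_j$ to be the value of $f$ at a most repeated eigenvalue of the leaf. Then $r_jr_j'$ is at most the number of ordered pairs of unequal eigenvalues in that leaf. By Lemma 6, the leaf windows contribute $\tilde O(N^2/b)=\tilde O(N^2\rho^{-1/6})$.

*The total.* Since $N\sqrt\mu=N^2\rho^{-1/2}$, the other contributions add up to

$$\tilde O\big(LbN^2\rho^{-1/2}+N^2/L\big)=\tilde O\big(\sqrt\tau\,N^2\rho^{-1/4}\big).$$

In case (a), this is $\tilde O(\sqrt\tau\,N^{3/2}\mu^{1/4})$. In case (b), it is $\tilde O(N^2\rho^{-1/6})=\tilde O(N^{5/3}\mu^{1/6})$. The matrix $f(A)$ is a symmetric unitary, so Lemma 1, with error $\varepsilon/2$, completes the proof. ∎

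**Proof of Theorem 2.** Here polynomials can replace the resolvents. Rescale so that $\alpha=1$, and put $w=\delta/2$. Partition $[-1,1]$ into equal intervals $I_j$ of length between $w/2$ and $w$, with midpoints $x_j$.

Let window $j$ contain the $r_j$ eigenvalues within $w$ of $x_j$. These windows overlap, but each eigenvalue lies in $O(1)$ of them. Hence

$$\sum_j r_j=O(N),\qquad \sum_j r_j^2=O(R).$$

Let $\gamma$ be a large multiple of $\log(N/\varepsilon)$. With $T_\kappa$ the Chebyshev polynomial, define

$$g_j(x)=T_\kappa\Big(1+\frac{w^2-(x-x_j)^2}{2}\Big),\qquad \kappa=\Theta(\gamma/w).$$

For $z\ge0$ we have $\frac12(1+\sqrt{2z})^\kappa\le T_\kappa(1+z)\le e^{\kappa\sqrt{2z}}$. We can therefore choose $\kappa$ so that, on $[-1,1]$:

- $g_j\ge2^\gamma$ on $I_j$;
- $|g_j|\le1$ outside window $j$;
- $|g_j|\le2^{O(\gamma)}$ everywhere.

Take $\Psi_j,D_j,E_j,Z_j$ as in Section 4, and now put

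$$K_j=Z_j^T\,\big(f\,\mathbf 1_{I_j}/g_j^2\big)(D_j)\,Z_j ,$$

where the function is zero outside $I_j$. Write $g_j(A)=G_j+G_j'$, with $G_j=g_j(A)\Pi_j$ and $\|G_j'\|\le1$. Then

$$G_jE_jK_jE_j^TG_j=(f\mathbf 1_{I_j})(A),\qquad \|K_jE_j^TG_j\|\le N2^{-\gamma},\qquad \|K_j\|\le N^22^{-2\gamma}.$$

Summing over the $O(N)$ windows gives

$$\Big\|f(A)-\sum_jg_j(A)E_jK_jE_j^Tg_j(A)\Big\|=O(N^32^{-\gamma}).$$

To apply this sum to $x$, first compute $T_a(A)x$ for all $a\le2\kappa$. This takes $O(\kappa\mu)$ operations. Window $j$ needs only $r_j$ coordinates of $g_j(A)x$, so forming all the vectors $E_j^Tg_j(A)x$ takes $O(\kappa N)$ further operations. The matrices $K_j$ take $O(R)$ operations.

The result still has to be multiplied by $g_j(A)E_j$ and summed over $j$. In $O(\kappa N)$ operations we put this sum in the form $\sum_aT_a(A)y_a$. Clenshaw's recurrence evaluates it in $O(\kappa\mu)$ operations.

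The Chebyshev coefficients of $g_j$ are $2^{O(\gamma)}$. Both recurrences amplify rounding errors only polynomially in $\kappa$, because $\|A\|\le1$. Thus $O(\gamma)$ bits suffice, and Lemma 1 gives $\tilde O(\mu/\delta+R)$ gates. ∎

**Finding the circuits.** The theorems bound circuit size, and two choices in their proofs were made by exhaustive search. When $m=O(N)$, both can be made in polynomial time.

In Lemma 5, swap rows until no swap doubles the determinant. This loses only a factor 2 in the bound on $\|Z\|$.

In Lemma 2, examine the members $\phi$ of $\mathcal F$ one at a time. LLL-reduce [20] the lattice of relations modulo $\Lambda$ among $\phi$ and the $s$ rows kept so far. Discard $\phi$ if a basis vector of length at most $2^{s+1}M$ involves it, and keep it otherwise.

Any relation of length $\xi$ is a combination of reduced basis vectors of length at most $2^{s/2}\xi$. The kept rows are therefore independent. Since $s=O(\ell)$ when $m=O(N)$, the relations for discarded rows have size $M^{O(1)}$. This changes only the constant exponents in Lemmas 2 and 3.

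## 6 Conclusion

We have shown that the quantum walk on any graph with at most $N^{2-c}$ edges has circuits polynomially smaller than those of a general unitary, at every time. For bounded degree, the gate count never needs to exceed $\tilde O(N^{11/6})$.

Theorem 1(b) also covers discontinuous functions. For example, it gives the reflection about the kernel of a combinatorial Laplacian, whose dimension is a Betti number, with no assumption on the spectral gap.

The results have limits. The circuits may use about as many ancillas as gates. They are compiled from a classical diagonalization of $A$, so they save quantum gates but do not give a speedup over classical simulation of a single walk. We also do not know the optimal exponent. For graphs with $O(N)$ edges it lies between $1$ and $11/6$, and it is natural to ask whether the exponent $3/2$ can be reached for all of them.

## References

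[1] Y. Feng, R. Miceli and M. McGuigan, "Quantum walks, Feynman propagators and graph topology on an IBM quantum computer," arXiv:2104.06458.

[2] E. Farhi and S. Gutmann, "Quantum computation and decision trees," *Phys. Rev. A* 58, 1998.

[3] Z. Chen, G. Li and L. Li, "Implementation of continuous-time quantum walk on sparse graph," arXiv:2408.10553.

[4] M. Atallah et al., "A matching decomposition algorithm for simulating quantum walk Hamiltonians," arXiv:2601.11418.

[5] A. Gilyén, Y. Su, G. H. Low and N. Wiebe, "Quantum singular value transformation and beyond," STOC 2019.

[6] D. W. Berry, A. Rawat, S. Simon and G. H. Low, arXiv:2610.02939; Z. Li and C. Wang, arXiv:2610.02030.

[7] D. W. Berry, G. Ahokas, R. Cleve and B. C. Sanders, "Efficient quantum algorithms for simulating sparse Hamiltonians," *Commun. Math. Phys.* 270, 2007.

[8] V. Shende, S. Bullock and I. Markov, "Synthesis of quantum-logic circuits," *IEEE Trans. CAD* 25, 2006.

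[9] P. Yuan, S. Zhang and W. Zi, arXiv:2608.17846; "Unitary synthesis with optimal T and total gate counts," arXiv:2612.50206.

[10] X. Qiang et al., "Efficient quantum walk on a quantum processor," *Nat. Commun.* 7, 2016; T. Loke and J. B. Wang, arXiv:1610.07107.

[11] B. Nehoran, J. Slote and H. Yuen, "All unitaries have constant depth quantum circuits," arXiv:2609.40351.

[12] A. Paeth, "A fast algorithm for general raster rotation," Graphics Interface 1986.

[13] G. Brassard, P. Høyer, M. Mosca and A. Tapp, "Quantum amplitude amplification and estimation," *Contemp. Math.* 305, 2002.

[14] W. Eberly, M. Giesbrecht, P. Giorgi, A. Storjohann and G. Villard, "Faster inversion and other black box matrix computations using efficient block projections," ISSAC 2007.

[15] R. Peng and S. Vempala, "Solving sparse linear systems faster than matrix multiplication," SODA 2021.

[16] J. D. Dixon, "Exact solution of linear equations using p-adic expansions," *Numer. Math.* 40, 1982.

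[17] E. Polizzi, "Density-matrix-based algorithm for solving eigenvalue problems," *Phys. Rev. B* 79, 2009.

[18] S. Goreinov and E. Tyrtyshnikov, "The maximal-volume concept in approximation by low-rank matrices," *Contemp. Math.* 280, 2001.

[19] W. Lück, "Approximating $L^2$-invariants by their finite-dimensional analogues," *Geom. Funct. Anal.* 4, 1994.

[20] A. K. Lenstra, H. W. Lenstra and L. Lovász, "Factoring polynomials with rational coefficients," *Math. Ann.* 261, 1982.

[21] J. Huang, T. McKenzie and H.-T. Yau, "Optimal eigenvalue rigidity of random regular graphs," arXiv:2405.12161.

[22] F. Wegner, "Bounds on the density of states in disordered systems," *Z. Phys. B* 44, 1981.

## Appendix A - Some graphs with evenly spread spectra

In both families below, with probability $1-o(1)$, the walk can be implemented with $\tilde O(N^{3/2})$ gates at every time. We apply Theorem 2 with $\alpha=O(1)$ and $\delta=N^{-1/2}$. It suffices to show that every interval of length $O(N^{-1/2})$ contains $\tilde O(\sqrt N)$ eigenvalues.

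**Random regular graphs.** Fix $d\ge3$. By [21, Theorem 1.1], with probability $1-o(1)$, every eigenvalue except the largest is within $N^{-2/3+o(1)}$ of its Kesten-McKay quantile. The Kesten-McKay density is bounded, so each such interval contains $O(\sqrt N)$ eigenvalues.

**Any bounded-degree graph with a random potential.** Add independent diagonal entries drawn from a fixed bounded density of compact support. Wegner's estimate [22] bounds the expected number of eigenvalues in an interval $I$ by $O(N|I|)$.

By interlacing, changing one diagonal entry changes this number by at most one. McDiarmid's inequality and a union bound over a grid of intervals then give $O(\sqrt{N\log N})$ eigenvalues in each. This family includes disordered meshes in every fixed dimension.

## Appendix B - Some graphs that need many gates

We record a standard counting bound. *There is a constant $\varepsilon_0>0$ such that, for large $N$ and $N\le m\le N^2/2$, the walk on some unweighted graph with $N$ vertices and at most $m$ edges needs $\Omega(m/\log N)$ gates at some time, for error $\varepsilon_0$.*

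Let $k=\lfloor\min(\sqrt{m/2},N/4)\rfloor$. Given $S\in\{\pm1\}^{k\times k}$, take the vertices $(i,a)$ with $1\le i\le2k$ and $a\in\{0,1\}$, and add isolated vertices to reach $N$. For $i,j\le k$, join $(i,a)$ to $(k+j,a)$ if $S_{ij}=1$, and to $(k+j,1-a)$ otherwise. On vectors antisymmetric in $a$, the adjacency matrix acts as

$$X_S=\begin{pmatrix}0&S\\S^T&0\end{pmatrix}.$$

For a suitable constant $C$, at least half of all sign matrices satisfy $\|S\|\le C\sqrt k$. By Hoeffding's inequality and greedy selection, $2^{\Omega(k^2)}$ of these differ pairwise in at least $k^2/4$ entries. Any two of them satisfy

$$\|S-S'\|\ge\|S-S'\|_F/\sqrt k\ge\sqrt k.$$

At $t=1/(2C\sqrt k)$, the exponential series gives

$$\|e^{-iX_St}-e^{-iX_{S'}t}\|\ge(2-\sqrt e)\,t\,\|S-S'\|\ge\frac1{6C}.$$

Put $\varepsilon_0=1/(30C)$. A circuit with $g$ gates touches at most $2g$ ancillas. Rounding each gate to accuracy $\varepsilon_0/g$ leaves $(g+N)^{O(g)}$ possible circuits, and no two of our walks can share one. Hence $g=\Omega(k^2/\log N)=\Omega(m/\log N)$. ∎
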